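\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sp}{\mathbb{S}_p}
\newcommand{\Hp}{\mathrm{H}}
\newcommand{\stp}{\mathrm{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\bh}{\mathbf{h}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ba}{Bar}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\title{Ladders of reduced powers and stable realization at odd primes}
\author{Claude}
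\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Few modules over the Steenrod algebra $\mathcal{A}_p$ are the cohomology of a space or a spectrum. A recurring reason is that Steenrod operations cannot freely jump over long ranges of degrees in which the cohomology vanishes. The test modules for this phenomenon are $\Phi(k,l)$, the subquotient of $H^\ast(B\Z/p)$ with basis $t^{p^k},t^{p^{k+1}},\dotsc,t^{p^l}$. For $p$ odd, $\lvert t\rvert=2$. If $M$ is a finite module and $k$ is large, then $M\otimes\Phi(k,l)$ is a ladder of widely separated copies of $M$, called its layers, and $\stp^{p^i}$ maps the layer $M\otimes t^{p^i}$ isomorphically onto the next one. Kuhn's local realization conjecture \cite{Kuhn95}, \cite[Conj.~1.4]{Kuhn08} predicts that two layers are already impossible.

\begin{Conjecture}\label{conj}
Let $M$ be a nonzero finite $\mathcal{A}_p$-module. For large $k$, no spectrum has cohomology $M\otimes\Phi(k,k+1)$.
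\end{Conjecture}

For $M=\FF_p$ this is the solution of the Hopf invariant one problem. For $p$ odd and $M$ the cohomology of a Moore spectrum it amounts to the nonexistence of Kervaire invariant one elements of order $p$. That was proved by Ravenel for $p\geq5$ \cite{Rav78}, and is the subject of the recent preprint \cite{OpenAI} for $p=3$.

The published results on general $M$ use a third layer and concern spaces. At the prime $2$, Schwartz \cite{Schwartz} and Kuhn \cite{Kuhn08} showed that no space realizes $M\otimes\Phi(k,k+2)$ for large $k$. At odd primes, B\"uscher, Hebestreit, R\"ondigs and Stelzer \cite{BHRS} proved this when $M$ has a desuspension class of even origin, and left the other case open. Gaudens and Schwartz \cite{GS} excluded the infinite ladders for spaces at all primes; see also \cite{CGPS}. Their argument does not address finite ladders.

We prove a nonrealization theorem at odd primes which needs no hypothesis on $M$ and applies to spectra.

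\begin{Theorem}\label{thm:intro}
Let $p$ be an odd prime and let $M$ be a nonzero finite $\mathcal{A}_p$-module. For all sufficiently large $k$, there is no spectrum $X$ with
\[ H^\ast(X)\cong M\otimes\Phi(k,k+p-1) \]
as $\mathcal{A}_p$-modules.
\end{Theorem}

For $p=3$ these are exactly the modules studied in \cite{BHRS}. At this prime the theorem settles the case left open there and extends both cases from spaces to spectra. At every odd prime the number of layers is $p$, whatever $M$ is. Three limitations should be stated. We do not prove Conjecture~\ref{conj}. For $p\geq5$ we do not settle the case of three layers. Finally, in contrast to \cite{BHRS}, we obtain no explicit bound on $k$.

The earlier arguments use $p$-th powers in the cohomology of an iterated loop space. We show instead that the attaching maps of a ladder force its layers to be modules over a ring spectrum $\Lambda$, and that each further layer makes $\Lambda$ agree with $\Hp\FF_p$ in two further degrees. With $p$ layers the Milnor generator $\xi_1$ appears in $H_\ast(\Lambda)$. Its powers then prevent any nonzero $\Lambda$-module from being finite.

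This last step is a form of Toda's obstruction to $p$-fold coherent multiplication on the Moore spectrum \cite{Toda}. Schwede's coherent actions of Moore spectra \cite{Schwede} were our model for $\Lambda$. We let $k$ tend to infinity by means of ultraproducts of categories, as in \cite{BSS}. The algebra that controls this limit uses descent along Frobenius kernels in the manner of \cite{CPSK}. Related stability questions at the prime $2$ appear in \cite{Davis} and \cite[Conj.~2.1]{Problems}.

Section~\ref{sec:ss} sets up the limit and its Adams spectral sequence. Section~\ref{sec:op} constructs operations between the layers of a ladder. Section~\ref{sec:diff} computes the differentials that govern these operations, and Section~\ref{sec:non} contains the nonrealization theorem. Two algebraic propositions are proved in Appendices~\ref{app:frob} and~\ref{app:paths}.

\subsection{Notation and conventions}

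The prime $p$ is odd, and (co)homology has coefficients in $\FF_p$. We write $\Hp$ for the mod $p$ Eilenberg--MacLane spectrum and $\Sp$ for the $p$-complete sphere. The dual Steenrod algebra is $A_\ast$, and $P_\ast=\FF_p[\xi_1,\xi_2,\dotsc]\subset A_\ast$. For a comodule $L$ we abbreviate $\Ext^{s,t}_{A_\ast}(\FF_p,L)$ to $\Ext_A^{s,t}(L)$, and likewise for $P_\ast$. The classes $a_0$, $h_k$, $b_k$ are as in \cite{Rav86}.

We work with stable $\infty$-categories and write $\map$ for mapping spectra. A spectrum is \emph{tame} if it is bounded below and its homotopy groups are finitely generated $\Z_p$-modules. A tame spectrum has a $p$-complete cell structure with one cell for each element of a basis of its homology. We call it \emph{finite} if its homology is finite. An exact functor $F$ from tame spectra to $p$-complete spectra is \emph{continuous} if $F(Z)\to\lim_nF(\tau_{\leq n}Z)$ is an equivalence for all $Z$.

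\section{The Adams spectral sequence across a gap}\label{sec:ss}

Near a large power of $p$, the Adams $E_2$-term splits as a tensor product.

\begin{Proposition}\label{prop:kunneth}
Fix a finite $A_\ast$-comodule $L$ and integers $s,t,w$. For all large $k$, the following maps are bijective:
\begin{enumerate}
\item the Frobenius $\Ext_P^{s,p^kw}(\FF_p)\to\Ext_P^{s,p^{k+1}w}(\FF_p)$;
\item the product $\bigoplus_{a+b=s}\Ext_A^{a,t}(L)\otimes\Ext_P^{b,p^kw}(\FF_p)\to\Ext_A^{s,t+p^kw}(L)$.
\end{enumerate}
\end{Proposition}

The proof is in Appendix~\ref{app:frob}. Fix a nonprincipal ultrafilter $\cU$ on an infinite set of positive integers $k$, and put $n_i=2p^{k+i}$. For $0\leq i\leq j\leq p-1$ let
\[ \cE^s_{ij}=\prod\nolimits_{\cU}\Ext_P^{s,\,n_j-n_i}(\FF_p). \]
These groups are finite by Proposition~\ref{prop:kunneth}, and there are products $\cE_{il}\otimes\cE_{lj}\to\cE_{ij}$. Set
\[ y_i=(h_{k+i})_k\in\cE^1_{i,i+1},\qquad z_i=(b_{k+i-1})_k\in\cE^2_{i,i+1},\qquad z_{ij}=z_i\dotsm z_{j-1}, \]
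with $z_{ii}=1$. The next statement is proved in Appendix~\ref{app:paths}.

\begin{Proposition}\label{prop:paths}
Let $0\leq i<j\leq p-1$ and $\ell=j-i$. For $s\leq2p-3$, the space $\cE^s_{ij}$ is one-dimensional if $s\in\{2\ell-1,2\ell\}$ and zero otherwise. The classes $y_iz_{i+1,j}$, $z_{i,j-1}y_{j-1}$ and $z_{ij}$ are nonzero. This includes the class $z_{0,p-1}$ of degree $2p-2$.
\end{Proposition}

Let $\cS^n$ be the Ind-completion of the $\cU$-ultrapower of the category of perfect $\Hp^{\wedge(n+1)}$-modules. Base change makes $\cS^\bullet$ a cosimplicial presentable stable category, and we put $\cS=\Tot\cS^\bullet$. A sequence $(X_k)$ of finite spectra defines an object $\langle X_k\rangle$ of $\cS$, and this construction is exact. Mapping spectra in an ultrapower are ultraproducts of mapping spectra. Hence, for every spectrum $Z$,
\begin{equation}\label{eq:tot}
\map\bigl(\langle X_k\rangle,\langle X'_k\rangle\wedge Z\bigr)\simeq
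\Tot\Bigl(Z\wedge\prod\nolimits_\cU\bigl(\Hp^{\wedge\bullet+1}\wedge\map(X_k,X'_k)\bigr)\Bigr).
\end{equation}
Each $\cS^n$ is $\Hp$-linear. So mapping spectra in $\cS$ are $p$-complete, and $Y\wedge Z$ depends only on the $p$-completion of $Z$. Put $T_i=\langle S^{n_i}\rangle$ for $0\leq i\leq p-1$.

\begin{Proposition}\label{prop:ss}
Let $Z$ be tame.
\begin{enumerate}
\item The spectrum $\map(T_j,T_i\wedge Z)$ is zero for $j<i$ and is $Z$ for $j=i$.
\item For $i<j$, the Bousfield--Kan spectral sequence for $\map(T_j,T_i\wedge Z)$ has
\[ E_2^{s,t}=\bigoplus_{a+b=s}\Ext_A^{a,t}(H_\ast Z)\otimes\cE^b_{ij}. \]
For finite $Z$ it is the ultraproduct of the Adams spectral sequences of $\Sigma^{n_i-n_j}Z$.
\item We have $\pi_{-s}\map(T_j,T_i\wedge\Hp)=\cE^s_{ij}$. Composition of $\Hp$-linear maps corresponds to the product, up to sign.
\item The functor $Z\mapsto\map(T_j,T_i\wedge Z)$ is continuous.
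\end{enumerate}
\end{Proposition}

\begin{proof}
For $j<i$ the ultraproduct in \eqref{eq:tot} is zero, since the connectivity of its factors tends to infinity. For $j=i$ it is $\Hp^{\wedge\bullet+1}$, whose homotopy groups are finite. This gives (1). For finite $Z$, statement (2) is Proposition~\ref{prop:kunneth}. The general case follows because both sides commute with filtered colimits in $Z$. For $Z=\Hp$ the $E_2$-term is concentrated in $t=0$, and multiplicativity of the spectral sequence gives (3).

For $\tau_{>n}Z$ the $E_2$-term vanishes when $t\leq n$. Thus the map $\pi_d\Tot_{r+1}\to\pi_d\Tot_r$ is zero for this spectrum once $n\geq d+r$. The system indexed by $(n,r)$ therefore has pro-trivial homotopy groups, and $\lim_n\map(T_j,T_i\wedge\tau_{>n}Z)=0$.
\end{proof}

\begin{Definition}
Let $\cG\subset\cS$ be the full stable subcategory generated by the objects $T_i\wedge Z$ with $Z$ tame.
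\end{Definition}

By part (1), every $Y\in\cG$ has a functorial filtration with successive quotients $T_0\wedge Y_0,\dotsc,T_{p-1}\wedge Y_{p-1}$, the first of these being a subobject. The \emph{layers} $Y_i$ are tame spectra and depend exactly on $Y$.

\section{Operations}\label{sec:op}

\subsection{Definitions}

We will corepresent the layer functors. The tool is the following Postnikov construction.

\begin{Lemma}\label{lem:rep}
Let $F$ be continuous. Suppose that $\pi_{-n}F(\Hp)$ is finite for all $n$ and zero for $n<d$. Then $F\simeq\map(Z,-)$ for a tame $d$-connective spectrum $Z$.
\end{Lemma}

\begin{proof}
We construct tame spectra $Z_n$, with homotopy in degrees $[d,n-1]$, and classes $u_n\in\pi_0F(Z_n)$. We require that the cofibre $Q_n$ of the transformation $\map(Z_n,-)\to F$ defined by $u_n$ satisfies $\pi_{-j}Q_n(\Hp)=0$ for $j<n$. Start with $Z_d=0$.

The functor $B\mapsto\pi_{-n}Q_n(HB)$ on finite abelian $p$-groups is left exact and takes a finite value on $\FF_p$. It is therefore $\Hom(\pi,-)$ for a finitely generated $\Z_p$-module $\pi$. By $p$-completeness the same formula holds for finitely generated $\Z_p$-modules $B$.

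Put $K=\Sigma^nH\pi$. The identity of $\pi$ gives a class in $\pi_0Q_n(K)$. It is represented by a map $Z_n\to\Sigma K$ together with a nullhomotopy of the image of $u_n$. Let $Z_{n+1}$ be the fibre of this map, and let $u_{n+1}$ be the resulting lift. There is a cofibre sequence $\map(K,-)\to Q_n\to Q_{n+1}$.

On $\Hp$, its first map is bijective in degree $-n$. In degree $-n-1$ its source is $\Ext(\pi,\FF_p)$. An extension $\pi'$ in its kernel has the property that the identity of $\pi$ lifts to $\Hom(\pi,\pi')$, so it splits. Hence $\pi_{-j}Q_{n+1}(\Hp)=0$ for $j\leq n$.

Let $Z=\lim Z_n$. By continuity the $u_n$ lift to $F(Z)$. The resulting transformation $\map(Z,-)\to F$ is an equivalence on $\Hp$. By exactness, $p$-completeness and continuity it is an equivalence on all tame spectra.
\end{proof}

\begin{Proposition}\label{prop:proj}
For $0\leq j\leq p-1$ there is $P_j\in\cG$ with a natural equivalence $\map(P_j,Y)\simeq Y_j$ for $Y\in\cG$. The layer $(P_j)_i$ is zero for $i>j$, is $\Sp$ for $i=j$, and is connective for $i<j$. Moreover
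\begin{equation}\label{eq:adjacent}
\map\bigl((P_{i+1})_i,Z\bigr)\simeq\map(T_{i+1},\Sigma T_i\wedge Z)
\end{equation}
naturally in tame $Z$.
\end{Proposition}

\begin{proof}
Start with $P=T_j$ and modify it for $i=j-1,\dotsc,0$ in turn. At stage $i$, the object $P$ has connective layers, which vanish outside $(i,j]$. By Proposition~\ref{prop:ss}, the functor $\map(P,T_i\wedge-)$ satisfies the hypotheses of Lemma~\ref{lem:rep} with $d=1$. Here we use $\cE^0_{il}=0$ for $l>i$. Let $P\to T_i\wedge Z$ be the universal map, and replace $P$ by its fibre.

The new layer $\Sigma^{-1}Z$ is connective. The functor $\map(P,T_i\wedge-)$ is now zero, while $\map(P,T_l\wedge-)$ is unchanged for $l>i$. At the end, $\map(P,T_l\wedge Z)$ is zero for $l\neq j$ and is $Z$ for $l=j$. So the map $\map(P,Y)\to Y_j$ induced by the $j$-th layer functor is an equivalence. The first stage of the construction gives \eqref{eq:adjacent}.
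\end{proof}

\begin{Definition}
Let $C$ be the spectral category with objects $0,\dotsc,p-1$ and mapping spectra $C(i,j)=\map(P_i,P_j)=(P_j)_i$. For $Y\in\cG$, let $\omega(Y)$ be the right $C$-module $j\mapsto\map(P_j,Y)=Y_j$.
\end{Definition}

The category $C$ is connective. By \eqref{eq:adjacent}, $H^0C(i,i+1)=\cE^1_{i,i+1}=\FF_p$. Thus $\pi_0C(i,i+1)$ is a nonzero cyclic $\Z_p$-module, and we choose a generator $f_i$. It acts as a natural operation
\[ f_i\colon Y_{i+1}\longrightarrow Y_i. \]

\subsection{Properties}

Let $\kappa_i$ be the $\Hp\wedge C$-module with value $\FF_p$ at $i$ and value zero elsewhere.

\begin{Proposition}\label{prop:ext}
The functor $\omega$ is fully faithful. There are isomorphisms $\Ext^s_{\Hp\wedge C}(\kappa_j,\kappa_i)\cong\cE^s_{ij}$ for $i\leq j$, compatible with products up to sign, and these groups vanish for $i>j$. The algebra $\pi_0(\Hp\wedge C)$ is generated by the identities and the $f_i$.
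\end{Proposition}

\begin{proof}
For tame $Z$, inspection of layers shows that $\omega(Y\wedge Z)$ is the $p$-completion of $\omega(Y)\wedge Z$. Hence $\map(Y,Y')\to\map_C(\omega Y,\omega Y')$ is an equivalence for $Y=P_j\wedge Z$. These objects generate $\cG$ under finite cofibres. Indeed, if $Y_j$ is the highest nonzero layer of $Y$, then $P_j\wedge Y_j\to Y$ is an equivalence on that layer. So $\omega$ is fully faithful.

Since $\kappa_i=\omega(T_i)\wedge\Hp=\omega(T_i\wedge\Hp)$, the second assertion follows from Proposition~\ref{prop:ss}. The finite-dimensional directed algebra $\pi_0(\Hp\wedge C)$ has the simple modules $\kappa_i$, and its quiver is given by the groups $\cE^1_{ij}$. By Proposition~\ref{prop:paths} the quiver has one arrow for each pair $(i,i+1)$ and no others.
\end{proof}

Suppose that $Y\in\cG$ has finite layers, and put $D=\map(Y_{i+1},Y_i)$. The subquotient of $Y$ with layers $i$ and $i+1$ has a connecting map $\theta\in\pi_{-1}\map(T_{i+1},T_i\wedge D)$. Since $\cE^0_{i,i+1}=0$, it determines a class in
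\[ E_2^{1,0}=\Hom_{A_\ast}(H_\ast Y_{i+1},H_\ast Y_i)\otimes\FF_p\{y_i\}. \]

\begin{Lemma}\label{lem:detect}
Up to a nonzero scalar, this class is $H_\ast(f_i)\otimes y_i$.
\end{Lemma}

\begin{proof}
The map $P_{i+1}\wedge Y_{i+1}\to Y$ corresponding to the identity of $Y_{i+1}$ induces the action of $C(i,i+1)$ on the $i$-th layer. Comparison of connecting maps shows that $\theta$ corresponds under \eqref{eq:adjacent} to the action map $C(i,i+1)\to D$.

Now map $D$ to $\Hp\wedge D$, which is a finite sum of shifts of $\Hp$. This is injective on $E_2^{1,0}$. For the target, \eqref{eq:adjacent} reads
\[ [C(i,i+1),\Hp\wedge D]=\bigoplus_tH_t(D)\otimes\cE^{t+1}_{i,i+1}, \]
and $E_2^{1,0}$ is the component $t=0$. That component is given by restriction to the bottom cell $f_i$.
\end{proof}

\section{Some differentials}\label{sec:diff}

The only Adams differential we need is the one from the mod $p$ Hopf invariant problem: $d_2(h_k)$ is a unit multiple of $a_0b_{k-1}$ for $k\geq1$ \cite{Liu}.

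\begin{Proposition}\label{prop:p}
We have $pf_i=0$ in $\pi_0C(i,i+1)$.
\end{Proposition}

\begin{proof}
Otherwise $\pi_0C(i,i+1)$ surjects onto $\Z/p^2$. By \eqref{eq:adjacent}, the class $y_i$ then lifts to $\pi_{-1}\map(T_{i+1},T_i\wedge H\Z/p^2)$. In the spectral sequence for this group, $E_2^{0,-1}=0$ and $E_2^{1,0}$ is spanned by $1\otimes y_i$. So $1\otimes y_i$ is a permanent cycle. But naturality for $\Sp\to H\Z/p^2$ shows that $d_2(1\otimes y_i)$ is a unit multiple of $a_0\otimes z_i$. This is nonzero, because $a_0\neq0$ in $\Ext_A(H_\ast H\Z/p^2)$ and $z_i\neq0$.
\end{proof}

\begin{Proposition}\label{prop:end}
Let $N$ be an $\Hp\wedge C$-module with value $\FF_p$ at every object, on which all $f_i$ act invertibly. Then $\Ext^s_{\Hp\wedge C}(N,N)$ is zero for odd $s\leq2p-3$ and one-dimensional for even $s$ with $0\leq s\leq2p-4$. A generator $e$ of degree $2$ satisfies $e^{p-1}\neq0$.
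\end{Proposition}

\begin{proof}
The module $N$ has a filtration with quotients $\kappa_0,\dotsc,\kappa_{p-1}$. Adjacent quotients are glued by nonzero multiples of the $y_i$, since the $f_i$ act nontrivially. This gives a multiplicative spectral sequence converging to $\Ext(N,N)$, with $E_1=\bigoplus_{i\leq j}\cE_{ij}$ filtered by $j-i$. The differential $d_1$ is the graded commutator with the sum of the gluing classes.

By Proposition~\ref{prop:paths}, for $0\leq\ell\leq p-2$ the part of $E_1$ in degree $2\ell$ has the basis $z_{i,i+\ell}$, with $0\leq i\leq p-1-\ell$. The part in degree $2\ell+1$ is the sum of the $p-1-\ell$ lines $\cE^{2\ell+1}_{i,i+\ell+1}$. The class $d_1(z_{i,i+\ell})$ is the sum of a unit multiple of $y_{i-1}z_{i,i+\ell}$ and a unit multiple of $z_{i,i+\ell}\,y_{i+\ell}$, where terms with indices out of range are omitted. Both products are nonzero. So $d_1$ is given by a bidiagonal matrix with nonzero entries. It is surjective, and its kernel is spanned by one vector with all coordinates nonzero.

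Thus every class of odd degree at most $2p-3$ is a $d_1$-boundary. No further differentials leave degrees at most $2p-3$, and the dimensions are as claimed. The class $e$ is detected by $\sum c_iz_i$ with all $c_i\neq0$. The $(p-1)$-st power of this element is a unit multiple of $z_{0,p-1}\neq0$, and it is not hit by any differential.
\end{proof}

\section{Nonrealization results}\label{sec:non}

We first isolate the obstruction to finiteness. It uses B\"okstedt's theorem that $\mathrm{THH}(\FF_p)=\Hp\otimes_{\Hp\wedge\Hp}\Hp$ has homotopy $\FF_p$ in each even degree $\geq0$ and zero otherwise \cite{Bok}; see also \cite[IV.4]{NS}.

\begin{Proposition}\label{prop:ring}
Let $\Lambda$ be a connective associative ring spectrum with $\pi_0\Lambda=\FF_p$. Suppose that $\Ext^s_{\Hp\wedge\Lambda}(\FF_p,\FF_p)$ is zero for odd $s\leq2p-3$ and one-dimensional for even $s$ with $0\leq s\leq2p-4$. Suppose also that a generator $e$ of degree $2$ satisfies $e^{p-1}\neq0$. Then no $\Lambda$-module has nonzero finite homology.
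\end{Proposition}

\begin{proof}
The truncation $\Lambda\to\Hp$ induces a map $g\colon R\to S$ of augmented $\Hp$-algebras, where $R=\Hp\wedge\Lambda$ and $S=\Hp\wedge\Hp$. Write $\Ba R=\FF_p\otimes_R\FF_p$. Its homotopy is dual to $\Ext_R(\FF_p,\FF_p)$, and $\Ba S=\mathrm{THH}(\FF_p)$.

The cofibre of $\Lambda\to\Hp$ is $2$-connective, so $g$ is onto on $\pi_1$. Since $\pi_2\Ba S\cong\pi_1S$ by suspension, $\Ba g$ is onto on $\pi_2$. Hence the ring map
\[ g^\ast\colon\Ext_S(\FF_p,\FF_p)\to\Ext_R(\FF_p,\FF_p) \]
has $e$ in its image. The hypotheses and B\"okstedt's theorem now show that $g^\ast$ is bijective in degrees at most $2p-3$ and injective in degree $2p-2$. So the cofibre of $\Ba g$ is $(2p-1)$-connective.

The augmentation ideals of $R$ and $S$ are $1$-connective. If $S/R$ is $n$-connective, the bar filtration therefore shows that the suspension
\[ \pi_n(S/R)\longrightarrow\pi_{n+1}(\Ba S/\Ba R) \]
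is bijective. By induction, $S/R$ is $(2p-2)$-connective, and the suspension is bijective for $n=2p-2$. Its composite with $\pi_{2p-2}S\to\pi_{2p-2}(S/R)$ factors through $\pi_{2p-1}\Ba S=0$. Consequently $H_{2p-2}\Lambda\to A_{2p-2}$ is onto.

We obtain a class $\xi\in H_{2p-2}\Lambda$ with $\stp^1_\ast\xi=1$. For degree reasons $\stp^r_\ast\xi=0$ when $r\geq2$. Let $Y$ be a $\Lambda$-module with nonzero finite homology, and let $y\neq0$ be a class of lowest degree. The Cartan formula gives $\stp^n_\ast(y\xi^n)=y$. Thus $y\xi^n\neq0$ for every $n$, which is a contradiction.
\end{proof}

The main theorem depends only on the shape of the ladder.

\begin{Theorem}\label{thm:main}
Given $m$ and $d$, there is $k_0$ with the following property. For $k\geq k_0$, there is no spectrum whose cohomology $M_0\oplus\dotsb\oplus M_{p-1}$ satisfies all of these conditions:
\begin{enumerate}
\item it is nonzero and has total dimension at most $d$;
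\item $M_i$ is concentrated in degrees $[2p^{k+i},2p^{k+i}+m]$;
\item $\stp^{p^{k+i}}\colon M_i\to M_{i+1}$ is bijective for $0\leq i\leq p-2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Suppose that such spectra $X_k$ exist for infinitely many $k$, and choose $\cU$ on the set of these $k$. Lemma~\ref{lem:rep}, applied to $\map(X_k,-)$, replaces $X_k$ by a tame spectrum with the same cohomology. So we may assume that $X_k$ is finite, with a minimal cell structure.

Its skeleta give a filtration with quotients $\Sigma^{n_i}X_{k,i}$, where $X_{k,i}$ has at most $d$ cells, all in dimensions $[0,m]$. There are finitely many possible comodules $H_\ast X_{k,i}$. After passing to a set in $\cU$, they are independent of $k$. Then $\langle\Sigma^{n_i}X_{k,i}\rangle$ is a finite extension of suspensions of $T_i$. By Proposition~\ref{prop:ss}(1) it has the form $T_i\wedge Y_i$ with $Y_i$ finite. Equivalently,
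\[ \prod\nolimits_\cU\bigl(\Hp^{\wedge\bullet+1}\wedge X_{k,i}\bigr)\simeq\Hp^{\wedge\bullet+1}\wedge Y_i. \]
In particular $H_\ast Y_i\cong H_\ast X_{k,i}$, and $Y=\langle X_k\rangle$ is an object of $\cG$ with layers $Y_i$.

The class in Lemma~\ref{lem:detect} is the ultraproduct of the classes in $\Ext^1_{A_\ast}$ of the extensions formed by adjacent layers of $H_\ast X_k$. In the extension with class $\varphi\otimes h_{k+i}$, the operation $\stp^{p^{k+i}}$ is dual to $\pm\varphi$. By condition (3), $H_\ast(f_i)$ is therefore bijective. Hence each $f_i\colon Y_{i+1}\to Y_i$ is an equivalence.

Form the spectral category $C[f^{-1}]$ by adjoining inverses to the $f_i$. It is an iterated pushout of connective spectral categories, so it is connective. Its modules form the full subcategory of $C$-modules on which the $f_i$ act invertibly. The same holds after smashing with $\Hp$. All objects of $C[f^{-1}]$ are equivalent, so these categories are the categories of modules over $\Lambda$ and $\Hp\wedge\Lambda$, where $\Lambda$ is the endomorphism ring spectrum of the object $0$.

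The module $\omega(Y)$ makes $Y_0$ a $\Lambda$-module with nonzero finite homology. In particular $\pi_0\Lambda\neq0$. By Proposition~\ref{prop:p}, $p=0$ in $\pi_0\Lambda$. By Proposition~\ref{prop:ext}, $\pi_0\Lambda=H_0\Lambda$ is a quotient of $\FF_p$. So $\pi_0\Lambda=\FF_p$.

The $\Hp\wedge\Lambda$-module $\FF_p$ corresponds to an $\Hp\wedge C$-module $N$ as in Proposition~\ref{prop:end}, and
\[ \Ext_{\Hp\wedge\Lambda}(\FF_p,\FF_p)=\Ext_{\Hp\wedge C}(N,N) \]
as rings. Thus $\Lambda$ satisfies the hypotheses of Proposition~\ref{prop:ring}, which contradicts the existence of $Y_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
After a suspension, $M$ lies in degrees $[0,m]$. For large $k$ the Cartan formula gives
\[ \stp^{p^{k+i}}(x\otimes t^{p^{k+i}})=x\otimes t^{p^{k+i+1}}\qquad(x\in M), \]
so Theorem~\ref{thm:main} applies.
\end{proof}

Passing to skeleta excludes all longer ladders as well. The reduction recalled in \cite[Section~5]{BHRS} then derives, at odd primes, the theorem of Gaudens and Schwartz on finitely generated cohomology from a statement about finite modules. This is the route proposed in \cite{Schwartz}.

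Our argument uses all $p$ layers. With fewer layers, $e^{p-1}$ vanishes for filtration reasons, and nothing forces $\xi_1$ into the homology of $\Lambda$. Conjecture~\ref{conj} at odd primes would need a different obstruction.

\appendix

\section{Frobenius descent}\label{app:frob}

This appendix proves Proposition~\ref{prop:kunneth}. Comodules are graded and bounded below. Write $\bh^s(V)=\Ext_P^{s,0}(V)$, and $R\bh$ for the total derived functor. Let $G=\operatorname{Spec}P_\ast$, with Frobenius kernel $G_1$.

The Frobenius twist $V\mapsto V^{(1)}$ multiplies degrees by $p$. Its right adjoint $\sD$ has derived functors $\sD^b$, where $(\sD^bV)^{(1)}$ is the part of $H^b(G_1;V)$ in degrees divisible by $p$. Adjunction and the projection formula give the Hochschild--Serre equivalence
\begin{equation}\label{eq:hs}
R\bh(V\otimes N^{(1)})\simeq R\bh(R\sD V\otimes N).
\end{equation}

Let $W$ be the comodule with basis $w_0,w_1,\dotsc$, where $\lvert w_n\rvert=2p^n$, and with coaction $w_n\mapsto\sum_i\xi_{n-i}^{p^i}\otimes w_i$. Then $W/\FF_pw_0\cong W^{(1)}$. Call a comodule \emph{basic of type} $(d,c)$ if it is $\Sigma^c\varphi(W)$ for a simple strict polynomial functor $\varphi$ of degree $d$ \cite{FS}. The only basic comodule of type $(0,0)$ is $\FF_p$.

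\begin{Lemma}\label{lem:step}
If $V$ is basic of type $(d,c)$, then $\sD^bV$ has a finite filtration with basic quotients. Their types $(d',c')$ satisfy
\[ d'\leq d+pb/2,\qquad p\lvert c'\rvert\leq\lvert c\rvert+2\max(d,d'). \]
If $b=0$ and $d>0$, then $d'<d$. If $b=0$ and $d=0$, then $d'=0$ and $pc'=c$.
\end{Lemma}

\begin{proof}
Write $W=\FF_pw_0\oplus U$ as a vector space. The group $G$ acts through the stabilizer $R\rtimes(\mathbb{G}_m\times GL(U))$ of the line $\FF_pw_0$, where $R=\Hom(U,\FF_pw_0)$. It maps $G_1$ isomorphically onto the Frobenius kernel $R_1$. In any bounded range of degrees only a finite-dimensional part of $U$ is involved.

Decompose $H^b(G_1;\varphi(W))=H^b(R_1;\varphi(W))$ into weight spaces for $\mathbb{G}_m$. Since $R$ raises the weight, this defines a filtration by subcomodules. The cobar complex is natural in $U$. It shows that the quotient of weight $\gamma$ is $\Sigma^{2\gamma}\psi_\gamma(U)$, where $\psi_\gamma$ is a strict polynomial functor of degree $d'=d-\gamma$ and of finite length. Here $G$ acts through $U\cong W^{(1)}$.

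We have $H^\ast(R_1;\FF_p)=\Lambda^\ast(U)\otimes S^\ast(U^{(1)})$, with generators in cohomological degrees $1$ and $2$. Hence $-pb/2\leq\gamma\leq d$. Untwisting shows that $\sD^bV$ is filtered by the comodules $\Sigma^{c'}\psi_\gamma(W)$ with $pc'=c+2\gamma$. Composition series of the $\psi_\gamma$ give the inequalities, and the case $b=d=0$ is clear.

Now let $b=0$ and $d>0$. If $\varphi$ is the Frobenius twist of a simple functor $\varphi_1$, then $\sD^0V$ is zero or $\Sigma^{c/p}\varphi_1(W)$, and we use this description instead.

Otherwise it suffices to prove $\psi_0=0$, since $\gamma\geq0$ when $b=0$. The functor $\psi_0$ is a subfunctor of $\varphi$. If it were all of $\varphi$, each Lie algebra element $E_{0n}\colon w_n\mapsto w_0$ would annihilate $\varphi(U)\subset\varphi(W)$. The elements $E_{n0}$ and $E_{00}$ annihilate $\varphi(U)$ in any case. So $E_{nn}=[E_{n0},E_{0n}]+E_{00}$ would act as zero. The highest weight of $\varphi$ would then be divisible by $p$, and $\varphi$ would be a Frobenius twist \cite[II.3.16]{Jantzen}.
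\end{proof}

A \emph{chain} is a sequence of basic comodules $V_0,V_1,\dotsc,V_n$ in which $V_{i+1}$ is one of the quotients of $\sD^{b_i}V_i$ supplied by the lemma. Its \emph{cost} is $\sum b_i$.

\begin{Lemma}\label{lem:chain}
Fix $V_0$ and $s$. The chains from $V_0$ which have cost at most $s$ and do not contain $\FF_p$ have bounded length.
\end{Lemma}

\begin{proof}
All degrees $d_i$ are at most $D=d_0+ps/2$. Since $p\geq3$, induction gives $\lvert c_i\rvert\leq\max(\lvert c_0\rvert,D)$. There are at most $s$ steps with $b_i>0$. Every other step decreases $(d_i,\lvert c_i\rvert)$ lexicographically.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kunneth}]
Let $N=\Sigma^{-w}\FF_p$. Suppose first that $V$ is basic and concentrated in positive degrees. Then so is every member of a chain from $V$, and no such chain contains $\FF_p$. By \eqref{eq:hs}, if $\bh^s(V\otimes N^{(k)})\neq0$, there is a chain from $V$ of length $k$ and cost at most $s$. So this group vanishes for large $k$.

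The comodules $\sD^b\FF_p$ for $b>0$ lie in positive degrees, and $\sD^0\FF_p=\FF_p$. Applying \eqref{eq:hs} to $\FF_p\otimes N^{(k+1)}$ now proves (1).

For (2), fix $s$. By (1) we may replace $N$ with a twist such that all the maps $\bh^a(N)\to\bh^a(N^{(k)})$ with $a\leq s+1$ are bijective. For a bounded below complex $V$, let $K_k(V)$ be the cone of
\[ R\bh(V)\otimes R\bh(N)\longrightarrow R\bh(V\otimes N^{(k)}), \]
the $k$-fold Frobenius on the second factor followed by the product. This is an exact functor of $V$, and \eqref{eq:hs} gives $K_k(V)\simeq K_{k-1}(R\sD V)$. For a comodule $V$, the cohomology of $K_k(V)$ lies in degrees $\geq-1$. For $V=\FF_p$ it vanishes in degrees $\leq s$, for every $k$.

Suppose that $V$ is basic and that $K_k(V)$ has cohomology in some degree $\leq s$. It follows that there is a chain from $V$ of length $k$ and cost at most $s+1$ which does not contain $\FF_p$. By Lemma~\ref{lem:chain}, this is impossible for large $k$.

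Finally we pass to $A_\ast$. By the five lemma we may assume that $L$ is one-dimensional. Let $V$ be the complex of derived primitives of $\Sigma^{-t}L$ for the exterior quotient $\Lambda(\tau_0,\tau_1,\dotsc)$ of $A_\ast$. Then $R\bh(V\otimes N^{(k)})$ computes $\Ext_A^{\ast,t}(L\otimes N^{(k)})$, compatibly with products. The $j$-th cohomology of $V$ is a shift of $S^j(W)$, because the cohomology of the exterior algebra is the symmetric algebra on $\Sigma^{-1}W$ \cite[Section~4.4]{Rav86}. Each $S^j(W)$ has a finite filtration with basic quotients, and only $j\leq s+1$ matters. Hence $K_k(V)$ is acyclic in degrees $\leq s$ for large $k$, which proves (2).
\end{proof}

\section{Cohomology of a unitriangular group}\label{app:paths}

We prove Proposition~\ref{prop:paths} for each $k\geq1$ separately. Let $U$ be the unitriangular group with coordinates $x_{ab}$, for $0\leq a<b\leq p-1$, and coproduct
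\[ x_{ac}\longmapsto\sum_{a\leq b\leq c}x_{bc}\otimes x_{ab},\qquad x_{aa}=1. \]
Give $x_{ab}$ the weight $\epsilon_b-\epsilon_a$. The rule $x_{ab}\mapsto\xi_{b-a}^{p^{k-1+a}}$ is a map of Hopf algebras. It induces maps
\begin{equation}\label{eq:compare}
H^s(U;\FF_p)_{p(\epsilon_j-\epsilon_i)}\longrightarrow\Ext_P^{s,n_j-n_i}(\FF_p),
\end{equation}
compatible with products. We also write $y_i$ and $z_i$ for the evident preimages of these classes, which are pulled back along the homomorphism $x_{i,i+1}\colon U\to\mathbb{G}_a$.

\begin{Lemma}
The map \eqref{eq:compare} is bijective for $s\leq2p-3$ and injective for $s=2p-2$.
\end{Lemma}

\begin{proof}
Use the May filtration \cite[Section~3.2]{Rav86}, in which $\xi_n^{p^r}$ has filtration $2n-1$, and its analogue for $U$. It suffices to prove the assertion on $E_1$-terms.

For $P_\ast$, the $E_1$-term has exterior generators $h_{n,r}$ of cohomological degree $1$ and polynomial generators $b_{n,r}$ of cohomological degree $2$. Regard $h_{n,r}$ as an edge from $r$ to $r+n$, and $b_{n,r}$ as an edge from $r+1$ to $r+1+n$. An edge from $u$ to $v$ has internal degree $2(p^v-p^u)$. Put $I=k+i$ and $J=k+j$.

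For $U$, the generators are $h^r_{ab}$ of weight $p^r(\epsilon_b-\epsilon_a)$ and $b^r_{ab}$ of weight $p^{r+1}(\epsilon_b-\epsilon_a)$, with $r\geq0$. A monomial of weight $p(\epsilon_j-\epsilon_i)$ has no factor $h^0_{ab}$. Indeed, for the least index $a$ occurring in such a factor, the number of factors $h^0_{ab}$ would be divisible by $p$, and there are at most $p-1$ choices of $b$. So these monomials are precisely the paths from $i$ to $j$ with edges $h^1_{ab}$ or $b^0_{ab}$. They map bijectively to the paths from $I$ to $J$.

It remains to show that any other monomial of internal degree $2(p^J-p^I)$ has cohomological degree at least $2p-2$. Let $\mu_v$ be the number of its edges which cover $[v,v+1]$. Let $\delta_v$ be $1$ for $I\leq v<J$ and $0$ otherwise. Then $\sum\mu_vp^v=\sum\delta_vp^v$, so $\mu_v=0$ for $v\geq J$. The monomial is a path exactly when $\mu=\delta$. Otherwise
\[ \mu_v=\delta_v+p\gamma_{v+1}-\gamma_v \]
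for a nonzero, finitely supported sequence of integers $\gamma$, with $\gamma_v=0$ for $v\geq J$.

Put $D_v=\gamma_{v+1}-\gamma_v$. The number of edges leaving $v$ minus the number entering $v$ is
\[ \mu_v-\mu_{v-1}=(\delta_v-\delta_{v-1})+pD_v-D_{v-1}. \]
Let $u$ be the first index where $D$ attains its maximum, which is positive. Then $u\neq J$, so $\delta_u\geq\delta_{u-1}$, and $D_{u-1}\leq D_u-1$. Thus at least $p$ edges leave $u$. Let $v$ be the first index where $D$ attains its minimum, which is negative. Then $D_{v-1}\geq D_v+1$, so at least $p-1$ edges enter $v$.

Among the edges from $u$ to $v$, at most one is an exterior generator, and the others have cohomological degree $2$. The cohomological degree of the monomial is therefore at least $p+(p-1)-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:paths}]
By the lemma it suffices to compute the source of \eqref{eq:compare}. For weight reasons we may replace $U$ by its quotient $U_{ij}$, with coordinates $x_{ab}$ for $i\leq a<b\leq j$. Let $N_{ij}$ be the comodule with basis $w_i,\dotsc,w_j$, where $w_a$ has weight $p\epsilon_a$, and with coaction $w_c\mapsto\sum_ax_{ac}^p\otimes w_a$.

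The kernel $R$ of $U_{ij}\to U_{i+1,j}$ is a vector group. Its coordinates span a space $V$ of dimension $\ell\leq p-1$. By \cite[I.4.27]{Jantzen}, there is an equivariant isomorphism
\[ H^\ast(R;\FF_p)\cong\Lambda^\ast\Bigl(\bigoplus_{r\geq0}V^{(r)}\Bigr)\otimes S^\ast\Bigl(\bigoplus_{r\geq1}V^{(r)}\Bigr), \]
with exterior generators in degree $1$ and polynomial generators in degree $2$. Since $\Lambda^pV=0$, the part in which $\epsilon_i$ has coefficient $-p$ consists of one copy of $V^{(1)}$ in degree $1$ and one in degree $2$. Up to this shift of weight, $V^{(1)}\cong N_{i+1,j}$. The classes $y_i$ and $z_i$ restrict to $w_{i+1}$ in the respective copies.

We claim that $H^\ast(U_{ij};N_{ij})_{p\epsilon_j}$ is spanned by the nonzero class $w_iz_{ij}$, of degree $2\ell$. This is clear for $i=j$. For $i<j$, consider
\[ 0\to\FF_pw_i\to N_{ij}\to N_{i+1,j}\to0. \]
The connecting map in $R$-cohomology takes $N_{i+1,j}$ isomorphically onto the copy of $w_i\otimes V^{(1)}$ in degree $1$. So the part of $H^\ast(R;N_{ij})$ in which $\epsilon_i$ has coefficient zero is $w_i\otimes V^{(1)}$ in degree $2$. The Hochschild--Serre spectral sequence gives
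\[ H^s(U_{ij};N_{ij})_{p\epsilon_j}\cong H^{s-2}(U_{i+1,j};N_{i+1,j})_{p\epsilon_j}. \]
Under this isomorphism $w_iz_{ij}$ corresponds to $\pm w_{i+1}z_{i+1,j}$. The claim follows by induction.

The Hochschild--Serre spectral sequence for $H^\ast(U_{ij};\FF_p)_{p(\epsilon_j-\epsilon_i)}$ has two nonzero rows, numbered $1$ and $2$. By the claim each is one-dimensional and lies in column $2\ell-2$. So it collapses, and the two generators are $y_iz_{i+1,j}$ and $z_{ij}$. Finally, reflection in the antidiagonal composed with inversion is an automorphism of $U_{ij}$ which reverses the order of the indices. It shows that $z_{i,j-1}y_{j-1}\neq0$.
\end{proof}

\end{document}
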